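\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry,hyperref}
\hypersetup{hidelinks}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}
\title{Fixed loci on Mahowald's exotic spheres}
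\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 128$ be a power of two. Half of the homotopy $n$-spheres represent
Mahowald's family in the stable homotopy groups of spheres. We prove that if the
circle acts smoothly and effectively on such a sphere, then the codimension of the
fixed locus of $-1$ is either equal to $n/2$ or congruent to $4$ modulo $n/8$. This
leaves nine values, however large $n$ is. The same holds for the square of any
orientation-preserving diffeomorphism of order four.

As a consequence, the group $(\Zz/4)^r$ cannot act effectively on these spheres when
$r>9\log_2 n$. These are partial results towards the question of Hsiang and Hsiang
whether every exotic sphere admits a circle action, which we do not settle.
\end{abstract}

\maketitle

\section*{Introduction}

W.-C.~Hsiang and W.-Y.~Hsiang asked whether every exotic sphere carries a smooth
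effective action of the circle \cite{HH}; see also the survey \cite{Schultz} and
\cite[Question~1.1]{BauerQuigley}. The answer is positive for the boundaries of
parallelizable manifolds. Actions on many other spheres have been found using stable
homotopy theory, recently by Quigley \cite{Quigley}, Botvinnik--Quigley
\cite{BotvinnikQuigley} and Bauer--Quigley \cite{BauerQuigley}.

In the opposite direction, Lawson--Yau \cite{LawsonYau} excluded actions of nonabelian
compact connected groups on spheres with nonzero $\alpha$-invariant. For the circle and
its finite subgroups, one tries to restrict the dimension of the fixed locus in terms of
the Pontryagin--Thom invariant $x$ of the sphere, an approach developed by Schultz
\cite{Schultz}. A typical outcome is a congruence. For instance, by
\cite[Theorem~8.4]{ERS}, if $\alpha_1x$ is not divisible by $p$, then the fixed locus of
a $\Zz/p$-action has dimension two or codimension divisible by $2p$. A congruence with
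fixed modulus leaves a positive proportion of all dimensions available.\\

Here we exhibit spheres on which only boundedly many dimensions remain. Let $n=2^j$
with $j\geq 7$. Mahowald \cite{Mahowald} proved that the class $h_1h_j$ survives in the
Adams spectral sequence. Let us call \emph{Mahowald sphere} a homotopy $n$-sphere whose
Pontryagin--Thom invariant is detected by that class. Exactly half of the elements of
the group $\Theta_n$ of homotopy $n$-spheres have this property, see \rref{p:half}.

\begin{thm}[See \rref{th:main}]
\label{th:intro}
Let $\Sigma$ be a Mahowald sphere of dimension $n$, and $\gamma$ an
orientation-preserving diffeomorphism of $\Sigma$ of order four. Then the codimension
of the fixed locus of $\gamma^2$ belongs to the set
\[
\Big\{\frac n2\Big\}\;\cup\;\Big\{4+\frac{un}{8},\ \text{for } u=0,1,\dots,7\Big\}.
\]
\end{thm}

On the standard sphere, every even codimension between $2$ and $n$ occurs. We know of
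no earlier sequence of homotopy spheres of unbounded dimension for which the number of
possible values was shown to stay bounded.

\begin{cor}[See \rref{cor:circle}]
For any smooth effective circle action on a Mahowald sphere of dimension $n$, the
number of odd weights at a fixed point is equal to $n/4$ or congruent to $2$ modulo
$n/16$. In particular $-1$ has no isolated fixed point.
\end{cor}

The group $(\Zz/4)^r$ acts effectively on the standard $n$-sphere for $r=n/2$. For
Mahowald spheres the rank is at most logarithmic:

\begin{cor}[See \rref{cor:rank}]
If $(\Zz/4)^r$ acts smoothly and effectively on a Mahowald sphere of dimension $n$,
then $r\leq 9\log_2n$.
\end{cor}

These results fall short of answering the question of Hsiang and Hsiang. We neither
exclude the nine remaining values, nor claim that they all occur.\\

Here is the plan of the proof. Let $2k$ be the codimension in Theorem~\ref{th:intro}.
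In \S\ref{sect:Borel} we apply Borel's construction to the collapse map at a fixed
point. Taking its normal invariant, we extend an element detected by $h_1h_j$ over a
Thom space, whose even cohomology is that of a stunted complex projective space
starting in complex dimension $k$. On a large skeleton the extension is detected by a
product $h_jy$. The Adams differential $d_2h_j=h_0h_{j-1}^2$ then forces $h_0y=0$ on a
smaller skeleton, whose size is still proportional to $n$. By the Adem relations, this
kills almost all binary digits of $k$. A second argument deals with the highly divisible
values of $k$, and singles out $k=n/4$.

The use of normal invariants and of the splitting of $G/O$ to study actions on exotic
spheres is classical, see \cite{Schultz}. For actions on exotic spheres considered
through the associated bundles, see Krannich--Randal-Williams \cite{KRW}. The idea
that elements of low Adams filtration in high stems are severely constrained when they
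are spread over classifying spaces appears in Minami's work on transfers
\cite{Minami}.\\

Throughout, $j\geq 7$ and $n=2^j$. Cohomology has coefficients in $\Ft$.

\section{The Adams spectral sequence in low filtration}

\begin{para}
\label{p:Ext}
Let $\Ac$ be the mod $2$ Steenrod algebra, and
$H^{s,t}=\Ext_{\Ac}^{s,t}(\Ft,\Ft)$. We use the following description of this
commutative algebra in degrees $s\leq 4$, due to Adams \cite{Adams}, Wang \cite{Wang}
and Lin \cite{Lin}. It is generated by elements $h_a\in H^{1,2^a}$ and
$c_a\in H^{3,11\cdot 2^a}$ for $a\geq 0$, together with indecomposable elements having
$s=4$. The only relations in this range are those generated by
\begin{gather*}
h_ah_{a+1}=0,\qquad h_ah_{a+2}^2=0,\qquad h_a^2h_{a+2}=h_{a+1}^3,\qquad
h_a^2h_{a+3}^2=0,\\
h_bc_a=0\quad\text{for } b\in\{a-1,a,a+2,a+3\}.
\end{gather*}
In the Adams spectral sequence of the sphere spectrum $\Sph$ we have \cite{Adams,Wang}
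\begin{equation}
\label{eq:d2}
d_2h_j=h_0h_{j-1}^2.
\end{equation}
\end{para}

\begin{para}
\label{p:modules}
By a module we mean a graded left $\Ac$-module of finite dimension over $\Ft$. For a
module $M$ we set $E^{s,t}(M)=\Ext_{\Ac}^s(\Ft,\Sigma^tM)$. Thus if $M$ is
one-dimensional and concentrated in degree $d$, then $E^{s,t}(M)=H^{s,t+d}$.

When $X$ is a finite spectrum, $E^{s,t}(H^*X)$ is the second page of the Adams spectral
sequence converging to the $2$-completion of $[\Sigma^{t-s}X,\Sph]$. That spectral
sequence is a module over the one for $X=\Sph$.
\end{para}

\begin{para}
\label{p:two_cells}
Let $M$ be a module with basis $v,\Sq^{2^a}v$. The connecting homomorphism for the
quotient $M\to\Ft v$ is multiplication by $h_a$. Hence the image of
$E^{s,t}(M)\to E^{s,t}(\Ft v)$ is the kernel of multiplication by $h_a$.
\end{para}

\begin{lemma}
\label{lemm:onto}
Let $M$ be a module concentrated in degrees between $n$ and $3n/2-3$. Then the map
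$h_j\colon E^{1,2-n}(M)\to E^{2,2}(M)$ is surjective.
\end{lemma}
\begin{proof}
Let $2\leq\tau<n/2$. The group $H^{2,n+\tau}$ is spanned by $h_ah_j$ if $\tau=2^a$, and
vanishes if $\tau$ is not a power of two. So $h_j\colon H^{1,\tau}\to H^{2,n+\tau}$ is
surjective. The group $H^{2,\tau}$ is zero or spanned by a single monomial $h_ah_b$ with
$a\leq b\leq j-2$ and $b\neq a+1$, and then $h_ah_bh_j\neq0$ by \rref{p:Ext}. So
$h_j\colon H^{2,\tau}\to H^{3,n+\tau}$ is injective.

We now argue by induction on $\dim M$. Choose a one-dimensional submodule $M'\subset M$.
Multiplication by $h_j$ maps the exact sequence
\[
E^{1,2-n}(M')\to E^{1,2-n}(M)\to E^{1,2-n}(M/M')\to E^{2,2-n}(M')
\]
to the exact sequence
\[
E^{2,2}(M')\to E^{2,2}(M)\to E^{2,2}(M/M')\to E^{3,2}(M').
\]
It is surjective on the first and third terms and injective on the fourth, hence
surjective on the second.
\end{proof}

\begin{lemma}
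\label{lemm:into}
Let $M$ be a module concentrated in even degrees between $n$ and $9n/8-4$. Then the map
\[
\varphi\colon E^{3,3-n}(M)\oplus E^{2,3-n}(M)\to E^{4,3}(M),\qquad
(v,v')\mapsto h_jv+h_{j-1}^2v'
\]
is injective.
\end{lemma}
\begin{proof}
Let $\tau$ be odd, with $3\leq\tau<n/8$. We first check that the same formula defines an
injection $H^{3,\tau}\oplus H^{2,\tau}\to H^{4,n+\tau}$. The group $H^{3,\tau}$ is
spanned by cubic monomials in $h_0,\dots,h_{j-4}$, and by $c_0$ if $\tau=11$. The group
$H^{2,\tau}$ is zero or spanned by $h_0h_a$ with $2\leq a\leq j-4$. Consider the
relations in degree $s=4$ obtained by multiplying those of \rref{p:Ext} by monomials.
None of them involves $h_0h_ah_{j-1}^2$. Those involving the product of $h_j$ with one of
the above monomials of $H^{3,\tau}$ are products of $h_j$ with a relation holding in
$H^{3,\tau}$. The injectivity follows.

Next, the map $H^{2,\tau}\oplus H^{1,\tau}\to H^{3,n+\tau}$ is surjective. Indeed no $c_a$
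has internal degree $n+\tau$. A cubic monomial in $h_0,\dots,h_{j-1}$ which is not
divisible by $h_{j-1}^2$ has internal degree at most $n$, and $h_{j+1}$ has internal
degree larger than $n+\tau$.

We conclude by induction on $\dim M$. Choose an exact sequence
$0\to M'\to M\to M''\to0$ with $M''$ one-dimensional, and write
$F^s=E^{s-1,3-n}\oplus E^{s-2,3-n}$. Then $\varphi$ maps the exact sequence
\[
F^3(M'')\to F^4(M')\to F^4(M)\to F^4(M'')
\]
to the exact sequence
\[
E^{3,3}(M'')\to E^{4,3}(M')\to E^{4,3}(M)\to E^{4,3}(M'').
\]
It is surjective on the first term and injective on the second and fourth, hence
injective on the third.
\end{proof}

\section{Stunted projective spaces}

In this section $k$ is an integer such that $1\leq k\leq n/2$.

\begin{para}
\label{p:P}
For $N\geq0$, we denote by $P_N$ the module with basis $u_0,\dots,u_N$, where $u_c$ has
degree $n+2c$, and
\[
\Sq^{2l}u_c=\binom{k+c}{l}u_{c+l}.
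\]
Here $u_c=0$ for $c>N$, and odd squares act trivially. Up to a shift, this is the reduced
cohomology of $\mathbb{CP}^{k+N}/\mathbb{CP}^{k-1}$. For $N'\leq N$, the module $P_{N'}$
is a quotient of $P_N$.

The \emph{bottom component} of an element of $E^{s,t}(P_N)$ is its image in
$E^{s,t}(P_0)=H^{s,t+n}$. When $k$ is even and $N\geq1$, we have
$P_1=\Ft u_0\oplus\Ft u_1$ as modules, and we call \emph{second component} the image in
$E^{s,t}(\Ft u_1)=H^{s,t+n+2}$.
\end{para}

\begin{lemma}
\label{lemm:h0}
Let $N\geq1$, and let $y\in E^{1,2-n}(P_N)$ have bottom component $h_1$. Assume that
$h_0y=0$. Then $k$ is even, the second component of $y$ vanishes, and $\binom kl$ is even
for $3\leq l\leq N$.
\end{lemma}
\begin{proof}
The class $y$ is that of an extension $0\to P_N\to M\to\Ft\iota\to0$, where $\iota$ has
degree $n-2$. The assumption on the bottom component means that $\Sq^2\iota=u_0$.

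Let $C$ be the module with basis $\iota',\iota$, where $\iota=\Sq^1\iota'$. The
obstruction to extending $y$ along the inclusion $\Ft\iota\subset C$ is $h_0y=0$. So $M$
is contained in an extension $0\to P_N\to M'\to C\to0$. The only nonzero homogeneous
element of odd degree in $M'$ is the lift of $\iota'$, which we again denote by $\iota'$.
Therefore $\Sq^{2l}\iota'=0$ for $l\geq1$, and so also
$\Sq^{2l+1}\iota'=\Sq^1\Sq^{2l}\iota'=0$ for $l\geq 1$. Applying to $\iota'$ the Adem
relation
\[
\Sq^2\Sq^{2l-1}=\binom{2l-2}{2}\Sq^{2l+1}+\Sq^{2l}\Sq^1\qquad(l\geq2),
\]
we obtain
\begin{equation}
\label{eq:iota}
\Sq^{2l}\iota=0\quad\text{for } l\geq2.
\end{equation}
We have $\Sq^1\iota=0$. Applying to $\iota$ the relations $\Sq^2\Sq^2=\Sq^3\Sq^1$ and
\[
\Sq^4\Sq^{2l-2}=\binom{2l-3}{4}\Sq^{2l+2}+\binom{2l-4}{2}\Sq^{2l+1}\Sq^1+\Sq^{2l}\Sq^2
\qquad(l\geq3),
\]
we deduce from \eqref{eq:iota} that $\Sq^{2l}u_0=0$ for $l=1$ and for $l\geq3$. This
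gives the statements on $k$. The second component of $y$ vanishes because
$\Sq^4\iota=0$.
\end{proof}

\begin{lemma}
\label{lemm:divisible}
Assume that $k$ is divisible by $8$. Let $z\in E^{2,2}(P_{n/2+1})$ have bottom component
$h_1h_j$ and second component zero. Then $k=n/4$.
\end{lemma}
\begin{proof}
Let $q=2^{b-1}$ be the largest power of two dividing $k$, so that $4\leq b\leq j$. Assume
that $k\neq n/4$. As $k\leq n/2$, this implies $b\neq j-1$. By \rref{p:Ext} we have
\begin{equation}
\label{eq:nonzero}
h_1h_bh_j\neq0,\qquad h_2h_bh_j\neq0,\qquad h_1h_ah_j\neq0\ \text{ for } 3\leq a\leq j-2.
\end{equation}

We replace $z$ with its image in $E^{2,2}(P_{q+1})$. The elements $u_0$ and
$u_q=\Sq^{2^b}u_0$ span a submodule $B\subset P_{q+1}$. The quotient $Q=P_{q+1}/B$ has
basis $u_1,\dots,u_{q-1},u_{q+1}$. Let $Q_c\subset Q$ be the submodule spanned by the
basis elements of index at least $c$, and let $\bar z\in E^{2,2}(Q)$ be the image of $z$.

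We claim that $\bar z$ vanishes in $E^{2,2}(Q/Q_q)$. If not, let $c\leq q-1$ be minimal
such that $\bar z$ is nonzero in $E^{2,2}(Q/Q_{c+1})$. Then $\bar z$ lifts to
$E^{2,2}(Q_c)$, and the lift has a nonzero image
\[
\lambda\in E^{2,2}(Q_c/Q_{c+1})=H^{2,n+2c+2}.
\]
We have $c\neq1$, since the second component of $z$ is zero. As $2c+2\leq 2^b\leq n$, it
follows that $2c+2=2^a$ and $\lambda=h_ah_j$, where $3\leq a\leq b$ and $a\neq j-1$.

Assume that $a<b$. Then $a\leq j-2$ and $c+1<q$. Since $k+c$ is odd, the module
$Q_c/Q_{c+2}$ has basis $u_c,\Sq^2u_c$. By \rref{p:two_cells} we get $h_1\lambda=0$,
contradicting \eqref{eq:nonzero}.

Assume that $a=b$. Then $c=q-1$. Since $k+c\equiv3$ modulo $4$, the module $Q_c$ has basis
$u_c,\Sq^4u_c$. By \rref{p:two_cells} we get $h_2\lambda=0$, again contradicting
\eqref{eq:nonzero}. This proves the claim.

In view of the exact sequence $0\to B\to P_q\to Q/Q_q\to0$, the image of $z$ in
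$E^{2,2}(P_q)$ comes from $E^{2,2}(B)$. By \rref{p:two_cells} its bottom component
$h_1h_j$ is annihilated by $h_b$. This contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{para}
\label{p:Thom}
Let $W$ be a real representation of $\Zz/4$ of dimension $n$ with trivial determinant.
Then $W\simeq\Rr^{a}\oplus\sigma^{\oplus b}\oplus L^{\oplus k'}$ with $b$ even, where
$\sigma$ is the sign representation and $L$ is the plane rotated by a right angle. We
assume that $k'=k$. In other words, the subspace fixed by the element of order two has
codimension $2k$.

Consider the lens space $B_N=S^{2N+1}/(\Zz/4)$, and let $X_N$ be the Thom space of the
vector bundle over $B_N$ associated with $W$. We use the same symbol for its suspension
spectrum. The inclusion of a fibre gives a map $S^n\to X_N$, called the bottom cell.

We have $H^*B_N=\Ft[e,x]/(e^2,x^{N+1})$, with $e,x$ of degrees $1,2$, and the total square
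is given by $\Sq e=e$ and $\Sq x=x+x^2$. The total Stiefel--Whitney class of our bundle is
$(1+e)^b(1+x)^k=(1+x)^k$. Denoting by $U$ the Thom class, the elements $Ux^c$ and $Uex^c$
thus yield a decomposition of modules
\begin{equation}
\label{eq:splitting}
H^*X_N\simeq P_N\oplus\Sigma P_N,
\end{equation}
which is compatible with the inclusions $X_{N'}\subset X_N$.
\end{para}

\begin{proposition}
\label{prop:extension}
Assume that there exists a stable map $g\colon X_{n/2+1}\to\Sph_{(2)}$ whose restriction
to the bottom cell is detected by $h_1h_j$. Then $k=n/4$, or $k\equiv2$ modulo $n/16$.
\end{proposition}
\begin{proof}
Write $X=X_{n/2+1}$ and $X'=X_{n/4-2}$. The module $H^*X'$ lives in degrees between $n$ and
$3n/2-3$, so that $E^{0,*}(H^*X')=0$ and $E^{1,1}(H^*X')=0$. Therefore $g|_{X'}$ has Adams
filtration at least two, and determines a permanent cycle $z'\in E^{2,2}(H^*X')$. This
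class restricts to $h_1h_j$ on the bottom cell.

By \rref{lemm:onto} we have $z'=h_jy'$ for some $y'\in E^{1,2-n}(H^*X')$, which must
restrict to $h_1$ on the bottom cell. The Leibniz rule and \eqref{eq:d2} give
\[
0=d_2z'=h_j\cdot d_2y'+h_{j-1}^2\cdot h_0y'.
\]
Set $N=n/16-2$, and push this relation forward along the morphism of modules
$H^*X'\to P_N$ given by \eqref{eq:splitting}. By \rref{lemm:into}, the image
$y\in E^{1,2-n}(P_N)$ of $y'$ satisfies $h_0y=0$. It follows from \rref{lemm:h0} that
$\binom kl$ is even for $l=1$, and for every power of two $l$ such that
$4\leq l\leq n/32$. By Lucas' theorem, $k$ is congruent to $0$ or $2$ modulo $n/16$.
Moreover the second component of $y$ vanishes, hence so does that of $h_jy$.

It remains to consider the case when $n/16$ divides $k$. Then $8$ divides $k$, as
$j\geq7$. Let us check that $E^{1,1}(H^*X)=0$. The module $H^*X$ lives in degrees between
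$n$ and $2n+3$, and in this range $H^{1,1+d}$ is nonzero only for $d=2n-1$, where it is
spanned by $h_{j+1}$. So we need only consider the summand $\Sigma P_{n/2+1}$, and any
class in its $E^{1,1}$ lifts to the submodule spanned by the elements $\Sigma u_c$ with
$c\geq n/2-1$. Since $k$ is even we have $\Sq^2u_{n/2-1}=u_{n/2}$. As $h_1h_{j+1}\neq0$, it
follows from \rref{p:two_cells} that the lift has zero component on $\Sigma u_{n/2-1}$,
and therefore vanishes.

Since also $E^{0,*}(H^*X)=0$, the map $g$ determines a class in $E^{2,2}(H^*X)$ which
restricts to $z'$. Its projection to $E^{2,2}(P_{n/2+1})$ has bottom component $h_1h_j$
and second component zero. We conclude by \rref{lemm:divisible} that $k=n/4$.
\end{proof}

\section{Borel's construction}
\label{sect:Borel}

\begin{para}
\label{p:half}
As $n$ is divisible by $4$, the Pontryagin--Thom construction identifies $\Theta_n$ with
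the cokernel of $J\colon\pi_nSO\to\pi_n\Sph$ \cite{KervaireMilnor}. Every element of
$\pi_n\Sph$ has Adams filtration at least two, and $H^{2,n+2}$ is spanned by $h_1h_j$.
This gives a homomorphism $\pi_n\Sph\to\Zz/2$, which is surjective by \cite{Mahowald}.

It vanishes on $\im J$. Indeed, as $8$ divides $n$, the group $\im J$ is generated by
$\eta\rho$ for some $\rho\in\pi_{n-1}\Sph$. The element $\rho$ has filtration at least two
by \eqref{eq:d2}, hence $\eta\rho$ has filtration at least three. We thus obtain a
surjective homomorphism $\Theta_n\to\Zz/2$.
\end{para}

\begin{definition}
A \emph{Mahowald sphere} is a homotopy $n$-sphere with nonzero image under the
homomorphism of \rref{p:half}.
\end{definition}

\begin{para}
\label{p:normal}
We recall some facts from surgery theory, see \cite[Chapter~2]{MadsenMilgram}. Let $SG$ be
the space of stable self-maps of spheres of degree one, and $p\colon SG\to G/O$ the natural
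map. Translation identifies $SG$ with the base component of $\Omega^\infty\Sph$, so that
$\pi_nSG=\pi_n\Sph$.

A homotopy equivalence $f\colon Y'\to Y$ between closed smooth manifolds has a normal
invariant $\nu(f)$ in the abelian group $[Y,G/O]$. If $f$ is a fibre homotopy equivalence
between smooth fibre bundles over a closed manifold, then $\nu(f)$ restricts on a fibre to
the normal invariant of the induced map of fibres. If $Y=S^n$, then
$\nu(f)=\pm p_*(\alpha)$, where $\alpha\in\pi_n\Sph$ is the class of $Y'$ with any stable
framing.
\end{para}

\begin{lemma}
\label{lemm:retraction}
There exists a map $r\colon G/O\to SG_{(2)}$ such that for each $\alpha\in\pi_nSG$, the
element $r_*p_*(\alpha)-\alpha$ belongs to $(\im J)_{(2)}$.
\end{lemma}
\begin{proof}
We localize at $2$, and use Sullivan's splittings
\[
SG\simeq \mathrm{Im}\,J\times \mathrm{Cok}\,J,\qquad G/O\simeq BSO\times\mathrm{Cok}\,J,
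\]
see \cite[Chapter~5]{MadsenMilgram}. If $i\colon\mathrm{Cok}\,J\to SG$ is the inclusion of
the second factor of $SG$, then $p\circ i$ is that of the second factor of $G/O$. Let $r$
be the projection $G/O\to\mathrm{Cok}\,J$ followed by $i$.

As $8$ divides $n$, we may write $\alpha=\alpha'+i_*(\alpha'')$ with $\alpha'$ in the image
of $\pi_nSO$. Then $p_*(\alpha')=0$, and so $r_*p_*(\alpha)=i_*(\alpha'')=\alpha-\alpha'$.
\end{proof}

\begin{proposition}
\label{prop:Borel}
Let $\Sigma$ be a Mahowald sphere with a smooth orientation-preserving action of $\Zz/4$.
Let $W$ be the tangent representation at a fixed point, and $X_N$ the associated Thom
space \rref{p:Thom}. Then for every $N$ there exists a stable map $X_N\to\Sph_{(2)}$ whose
restriction to the bottom cell is detected by $h_1h_j$.
\end{proposition}
\begin{proof}
Let $S^W$ be the one-point compactification of $W$, viewed as the unit sphere of
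$W\oplus\Rr$. Collapsing the complement of an invariant open disc around the fixed point
gives an equivariant map $\kappa\colon\Sigma\to S^W$, which is a homotopy equivalence after
forgetting the action. It induces a fibre homotopy equivalence of smooth bundles over
$B_N$
\[
f\colon(S^{2N+1}\times\Sigma)/(\Zz/4)\longrightarrow Y=(S^{2N+1}\times S^W)/(\Zz/4).
\]
Let $\pi\colon Y\to B_N$ be the projection, and $s\colon B_N\to Y$ the section at infinity.
The class $\nu(f)-\pi^*s^*\nu(f)\in[Y,G/O]$ vanishes on $s(B_N)$, hence comes from a pointed
map
\[
\omega\colon X_N=Y/s(B_N)\to G/O.
\]
The class $\pi^*s^*\nu(f)$ vanishes on a fibre. So by \rref{p:normal} the restriction of
$\omega$ to the bottom cell is $\nu(\kappa)=p_*(\alpha)$, where $\alpha\in\pi_n\Sph$ is
detected by $h_1h_j$.

The composite $r\circ\omega\colon X_N\to SG_{(2)}$ corresponds by adjunction to a stable map
$X_N\to\Sph_{(2)}$. By \rref{lemm:retraction} its restriction to the bottom cell differs
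from $\alpha$ by an element of $(\im J)_{(2)}$. It is therefore detected by $h_1h_j$, in
view of \rref{p:half}.
\end{proof}

\section{Fixed loci}

\begin{theorem}
\label{th:main}
Let $\Sigma$ be a Mahowald sphere, and $\gamma$ an orientation-preserving diffeomorphism of
$\Sigma$ of order four. Then the fixed locus of $\gamma^2$ is nonempty, and its codimension
is equal to $n/2$ or congruent to $4$ modulo $n/8$.
\end{theorem}
\begin{proof}
The Lefschetz number of $\gamma$ is $2$, so $\gamma$ has a fixed point. Let $W$ be the
tangent representation there. By Smith theory the fixed locus of $\gamma^2$ is a mod $2$
homology sphere, hence has the same dimension at each of its points. Its codimension is
the integer $2k$ attached to $W$ in \rref{p:Thom}. We have $k\leq n/2$, and $k\geq1$
because $\Sigma$ is connected and $\gamma^2$ is not the identity. The statement now follows
from \rref{prop:Borel} and \rref{prop:extension}.
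\end{proof}

\begin{corollary}
\label{cor:circle}
Let the circle act smoothly and effectively on a Mahowald sphere. Then the number of odd
weights at any fixed point is equal to $n/4$ or congruent to $2$ modulo $n/16$. The fixed
locus of $-1$ has dimension at least $n/8-4$.
\end{corollary}
\begin{proof}
Apply \rref{th:main} to an element of order four of the circle. The codimension of the fixed
locus of $-1$ is twice the number of odd weights, and is at most $7n/8+4$.
\end{proof}

The next proof uses Delsarte's argument for codes with few weights \cite{Delsarte}.

\begin{corollary}
\label{cor:rank}
If $(\Zz/4)^r$ acts smoothly and effectively on a Mahowald sphere, then $r\leq9j$.
\end{corollary}
\begin{proof}
Let $\Gamma=(\Zz/4)^r$. The Euler characteristic of the sphere is $2$. Counting cells in an
equivariant triangulation, we find an orbit with at most two elements. So some subgroup
$\Gamma'\subset\Gamma$ of index at most four fixes a point and preserves the orientation.
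The group $V=2\Gamma'$ is elementary abelian. Its order is at least $2^{r-2}$, because
$2\Gamma/2\Gamma'$ is a quotient of $\Gamma/\Gamma'$.

The tangent representation of $V$ at the fixed point is a sum of characters
$\chi_1,\dots,\chi_n\colon V\to\{\pm1\}$. The fixed locus of $v\in V$ has codimension
\[
m(v)=\sum_{i=1}^n\frac{1-\chi_i(v)}2.
\]
By \rref{th:main}, for $v\neq0$ this integer belongs to a set $D$ of nine positive integers.
The function $v\mapsto\prod_{d\in D}(m(v)-d)$ is thus nonzero exactly at $v=0$, hence is a
nonzero multiple of the sum of all characters of $V$. On the other hand, it is a linear
combination of products of at most nine of the $\chi_i$. By linear independence of
characters,
\[
2^{r-2}\leq|V|\leq\sum_{l=0}^9\binom nl\leq\frac{n^9}4.\qedhere
\]
\end{proof}

\begin{remark}
The proof of \rref{th:main} uses that the involution is a square. The operation $\Sq^1$ acts
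nontrivially on the cohomology of real projective spaces, so that there is no analog of
\eqref{eq:splitting} for the group $\Zz/2$, and the parity argument of \rref{lemm:h0} is not
available.
\end{remark}

\end{document}
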